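\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ecm}{\,e\,\mathrm{cm}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\uv}[1]{\hat{\bm #1}}

\begin{document}
\title{The optimal sensitivity to the $\tau$ electric dipole moment
at low energy with polarized beams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
High luminosity flavor factories can search for $CP$ violation in $\tau$-pair
production. We determine the smallest statistical error on the $\tau$ electric
dipole moment $d_\tau$ that a given number of pairs allows, minimized over all
observables, decay channels and spin states of the two beams. For $\re d_\tau$
the minimum is reached with longitudinally polarized electrons and an explicit
$CP$-odd observable of both $\tau$ spins. For $\im d_\tau$ it is reached with
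transversely polarized beams, where the decays deliver exactly two thirds of
the quantum Fisher information. With $4.5\times10^{10}$ pairs at 10.58 GeV,
three semileptonic channels and ideal reconstruction, the errors are
$1.9\times10^{-20}\ecm$ and $1.8\times10^{-20}\ecm$, against
$5.8\times10^{-20}\ecm$ and $3.2\times10^{-20}\ecm$ for the optimal unpolarized
analysis. An electron polarization of 70\% gives $2.8\times10^{-20}\ecm$ for the
real part.
\end{abstract}

\section{Introduction}

In the standard model the electric dipole moment (EDM) of a charged lepton
appears only at a high loop order, far below experimental reach. A signal would
therefore reveal a new source of $CP$ violation. The $\tau$ is a natural place
to look, since dipole operators change chirality and often grow with the
fermion mass. Its EDM is also poorly known. The Belle measurement \cite{belle}
is $\re d_\tau=(-0.62\pm0.63)\times10^{-17}\ecm$ and
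$\im d_\tau=(-0.40\pm0.32)\times10^{-17}\ecm$, while indirect limits
\cite{ema}, of order $10^{-18}\ecm$ or somewhat below, assume that no
cancellations occur.

Ananthanarayan and Rindani \cite{ar} noted that longitudinal beam polarization
enhances $CP$-odd momentum correlations. Bernab\'eu, Gonz\'alez-Sprinberg and
Vidal \cite{bgv} showed that with polarized electrons the EDM polarizes each
$\tau$ normal to the scattering plane. From the associated azimuthal asymmetry
they projected a bound of $7.2\times10^{-20}\ecm$ for 75 ab$^{-1}$, and this
strategy is part of the case for polarizing SuperKEKB \cite{chiral}. For
unpolarized beams Bernreuther, Chen and Nachtmann \cite{bcn} used the method of
optimal observables \cite{opt}. They obtained
$\delta\re d_\tau=5.8\times10^{-20}\ecm$ and
$\delta\im d_\tau=3.2\times10^{-20}\ecm$ from semileptonic decays with
50 ab$^{-1}$, the best projection of this kind known to us. The spin density
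matrix for polarized beams has recently been given in \cite{kw,qpt}, and
Ref.~\cite{qpt} also studies the quantum Fisher information of the process.
Ai et al.\ \cite{ai} found, for unpolarized beams, that $\tau$ decays cannot
saturate the quantum bound on the EDM. At the $Z$ peak, the information carried
by the decays was evaluated numerically in \cite{du}.

These works leave open how well the EDM can be measured when both the
observable and the beam polarization are chosen freely. In this paper we answer
that question for one-photon production. We compute the information in the
decays analytically, prove which beam state maximizes it, and give the
observables that reach the maximum.

\section{Effective Lagrangian}

We use the normalization of \cite{bcn},
\begin{equation}
\mathcal L_{eff}=-\frac i2\,d_\tau\,\bar\tau\sigma^{\mu\nu}\gamma_5\tau F_{\mu\nu},
\qquad D\equiv\frac{\sqrt s}{e}\,d_\tau ,
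\end{equation}
with vertex $e\gamma^\mu+d_\tau\sigma^{\mu\nu}q_\nu\gamma_5$. The form factor at
$q^2=s$ may be complex. We work at tree level, neglect the electron mass and
take the $\tau$ decays to be standard. $Z$ exchange is discussed in
Section~\ref{sec:Z}.

In the center of mass frame let $\uv k$ be the direction of the $\tau^-$,
$E=\sqrt s/2$ its energy, $\beta$ its velocity and $\gamma=E/m_\tau$. In the
Dirac representation, with $\kappa=\beta E/(E+m_\tau)$, the spinors are
\[
u=\sqrt{E+m_\tau}\begin{pmatrix}\xi\\ \kappa\,\bm\sigma\cdot\uv k\,\xi\end{pmatrix},
\qquad
v=\sqrt{E+m_\tau}\begin{pmatrix}-\kappa\,\bm\sigma\cdot\uv k\,\zeta\\ \zeta\end{pmatrix}.
\]
The rest frame spin directions $\bm h_\mp$ of the $\tau^\mp$ are given by
$\xi\xi^\dagger=(1+\bm\sigma\cdot\bm h_-)/2$ and
$\zeta\zeta^\dagger=(1-\bm\sigma\cdot\bm h_+)/2$.

For a pure spin state of the beams, the electron current is proportional to a
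complex unit vector $\bm\epsilon$ orthogonal to the electron direction
$\uv\ell$. Contracting it with $\bar u\gamma^i(1+iD\gamma^0\gamma_5)v$ gives
$\sqrt s\,(M_0+DM_1)$, where
\begin{equation}
M_0=\xi^\dagger\bm\sigma\cdot\bm V\zeta,\qquad
M_1=i\beta\,(\uv k\cdot\bm\epsilon)\,\xi^\dagger\zeta,\qquad
\bm V=\bm\epsilon-\Big(1-\frac1\gamma\Big)(\uv k\cdot\bm\epsilon)\,\uv k .
\label{amp}
\end{equation}
The charge produces a spin triplet and the EDM a spin singlet.

An electron of definite helicity gives a circular $\bm\epsilon$, even when the
positrons are unpolarized. Two beams fully polarized in the transverse plane
give a real $\bm\epsilon$. A general beam state enters through a positive
$2\times2$ matrix in the transverse plane, so it acts as an incoherent mixture
of two vectors $\bm\epsilon$.

\section{Polarized beams and the information on the EDM}

A $\tau$ with spin $\bm s$ decays with a distribution proportional to
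$1+\bm h\cdot\bm s$, where the polarimeter vector $\bm h$ is a function of the
decay momenta \cite{tsai}. For $\tau^\mp\to\pi^\mp\nu$ it is $\pm$ the pion
direction in the $\tau$ rest frame. It also has unit length in multipion decays
when all momenta are used \cite{kuhn2}. As in \cite{bgv,bcn}, we take the
$\tau$ direction to be reconstructed when both decays are semileptonic
\cite{kuhn1}. The events are then distributed in $(\uv k,\bm h_-,\bm h_+)$
according to
\begin{equation}
W=4|M_0+DM_1|^2=W_0+W_R\,\re D+W_I\,\im D+O(|D|^2),
\label{W}
\end{equation}
with $W_0=4|M_0|^2$, $W_R=8\,\re(M_0^*M_1)$ and $W_I=-8\,\im(M_0^*M_1)$.

Write $\uv\ell=\cos\theta\,\uv k+\sin\theta\,\uv T$ and
$\uv N=\uv k\times\uv T$. We give the components $\bm h_\pm=(x_\pm,y_\pm,z_\pm)$
in the orthonormal frame
\begin{equation}
\bm e_1=\frac1a\Big(\cos\theta\,\uv T-\frac{\sin\theta}{\gamma}\,\uv k\Big),\quad
\bm e_2=\uv N,\quad \bm e_3=\bm e_1\times\bm e_2,\quad
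a=\sqrt{1-\beta^2\sin^2\theta}.
\end{equation}
Up to a phase,
$\bm\epsilon=\sqrt u\,\uv N\times\uv\ell+e^{i\chi}\sqrt{1-u}\,\uv N$ with
$0\le u\le1$, so that
\begin{equation}
\bm V=a\sqrt u\,\bm e_1+e^{i\chi}\sqrt{1-u}\,\bm e_2,\qquad
M_1=-i\beta\sin\theta\sqrt u\;\xi^\dagger\zeta .
\label{V}
\end{equation}
For any fixed $\bm\epsilon$, the mean of $u$ over the azimuth of $\uv k$ is
$1/2$.

Electron helicity $\lambda=\pm1$ corresponds to $u=1/2$ and
$e^{i\chi}=i\lambda$. Taking the traces in Eq.~(\ref{W}) and weighting the
helicities with $(1\pm P)/2$, we find for longitudinal polarization $P$
\begin{align}
W_0&=(1+a^2)(1+z_-z_+)+(1-a^2)(x_-x_+-y_-y_+)+2Pa\,(z_-+z_+),\nonumber\\
W_R&=-2\beta\sin\theta\,\big[\,y_-(P+az_+)-y_+(P+az_-)\big],\label{long}\\
W_I&=2\beta\sin\theta\,\big[\,x_-(a+Pz_+)-x_+(a+Pz_-)\big].\nonumber
\end{align}

We denote by $\av{\ }$ the uniform average over $\bm h_\pm$, by a bar the
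uniform average over $\uv k$, and by $\av{\ }_\theta$ the average with weight
$\frac34\sin^2\theta\,d\cos\theta$. For every beam state
$\av{W_R}=\av{W_I}=0$ and $n_0\equiv\overline{\av{W_0}}=2(3-\beta^2)/3$.
Consider an observable $O$ whose mean vanishes at $D=0$. Its mean over $N$
events determines $\re D$ with error $(N\,I[O])^{-1/2}$, where
\begin{equation}
I[O]=\frac{\overline{\av{OW_R}}^{\,2}}{n_0\,\overline{\av{O^2W_0}}}
\;\le\; I_R\equiv\frac1{n_0}\,\overline{\av{W_R^2/W_0}} .
\label{info}
\end{equation}
This is the Cauchy--Schwarz inequality, and equality holds for the optimal
observable \cite{opt}
\begin{equation}
O_R=W_R/W_0 .
\label{OR}
\end{equation}
The number $I_R$ is the Fisher information per event. By the Cram\'er--Rao
inequality, no locally unbiased estimator has an error below $(NI_R)^{-1/2}$.
Although $O_R$ is unbounded near the zeros of $W_0$, clipping it at a large
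value gives bounded observables whose $I[O]$ tends to $I_R$. We define $O_I$ and
$I_I$ in the same way. In Eq.~(\ref{long}) only $W_I$ is odd under
$x_\pm\to-x_\pm$, so the two measurements are uncorrelated.

The asymmetry of \cite{bgv} is the mean of $\mathrm{sgn}\,y_\mp$.
Equation~(\ref{long}) gives it the magnitude $3\pi\beta P\,\re D/[8(3-\beta^2)]$,
which is the result of that paper for $P=1$ and unit analyzing power. For the
$CP$-odd combination $O_N=\mathrm{sgn}\,y_--\mathrm{sgn}\,y_+$ one has
$\overline{\av{O_NW_R}}=-\pi\beta P/2$ and $\overline{\av{O_N^2W_0}}=4-\beta^2$.
Hence
\begin{equation}
I[O_N]=\frac{3\pi^2\beta^2P^2}{8(3-\beta^2)(4-\beta^2)}=0.499\,P^2 .
\label{ON}
\end{equation}
Here and below, numerical values refer to $\sqrt s=10.58$ GeV, where
$\beta^2=0.88716$.

\subsection{Fully polarized beams}

For a pure beam state the average over the four decay angles can be done
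exactly. From Eq.~(\ref{W}),
\begin{equation}
\frac{W_{R,I}^2}{W_0}=8\left[|M_1|^2\pm\re\Big(M_1^2\,\frac{M_0^*}{M_0}\Big)\right].
\label{split}
\end{equation}
The first term requires only $\av{|\xi^\dagger\zeta|^2}=1/2$.

For the second term, fix $\zeta$ and put $\psi=\bm\sigma\cdot\bm V\zeta$.
Decompose $\zeta=c\,\psi+\zeta_\perp$, with $c=\psi^\dagger\zeta/|\psi|^2$. Since
$M_0=\xi^\dagger\psi$,
\[
(\xi^\dagger\zeta)^2\frac{M_0^*}{M_0}
=c^2|M_0|^2+2c\,M_0^*\,\xi^\dagger\zeta_\perp
+(\xi^\dagger\zeta_\perp)^2\frac{M_0^*}{M_0}.
\]
The relative phase of $\xi^\dagger\zeta_\perp$ and $\xi^\dagger\psi$ is uniform
and independent of their moduli. The last two terms therefore average to zero,
and the average over $\xi$ is
\[
\frac{(\psi^\dagger\zeta)^2}{2|\psi|^2}
=\frac{(\bm V^*\cdot\bm h_+)^2}{2\,[\,|\bm V|^2-i(\bm V^*\times\bm V)\cdot\bm h_+]} .
\]
The real vector $-i\bm V^*\times\bm V$ is orthogonal to $\bm V^*$ and has length
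$p|\bm V|^2$, where
\begin{equation}
p=\sqrt{1-C^2},\qquad C=|\bm V\cdot\bm V|/|\bm V|^2 .
\end{equation}
Let $t$ be the component of $\bm h_+$ along that vector. Averaging around it
replaces $(\bm V^*\cdot\bm h_+)^2$ by $\bm V^*\cdot\bm V^*\,(1-t^2)/2$. The
remaining integral is
\begin{equation}
f(p)=\frac14\int_{-1}^1\frac{1-t^2}{1+pt}\,dt
=\frac{p-(1-p^2)\,\mathrm{artanh}\,p}{2p^3},
\label{f}
\end{equation}
which increases from $f(0)=1/3$ to $f(1)=1/2$. With Eq.~(\ref{V}) we arrive at
\begin{equation}
\av{\frac{W_{R,I}^2}{W_0}}=4\beta^2\sin^2\theta\;u\,(1\pm Z),\qquad
Z=-\frac{\re(\bm V\cdot\bm V)}{|\bm V|^2}\,f(p).
\label{master}
\end{equation}

Adding the two signs gives, for every pure beam state,
\begin{equation}
I_R+I_I=Q\equiv\frac{4\beta^2}{3-\beta^2}=1.680 .
\label{sum}
\end{equation}
The constant $Q$ is four times the ratio of the singlet and triplet rates at
$|D|=1$. It is thus the quantum Fisher information \cite{bc} for either $\re D$
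or $\im D$, and Eq.~(\ref{sum}) is a trade-off of the type found by Gill and
Massar \cite{gm}. Equation~(\ref{master}) goes further and tells us how $Q$ is
shared.

For transversely polarized beams $\bm V$ is real, so $p=0$ and $Z=-1/3$:
\begin{equation}
I_R=Q/3,\qquad I_I=2Q/3\qquad\mbox{(transverse)}.
\label{trans}
\end{equation}
For electrons of definite helicity $C=(1-a^2)/(1+a^2)$, $p=2a/(1+a^2)$ and
$Z=G(a^2)$, where
\begin{equation}
G(w)=\frac{1-w}{1+w}\,f\Big(\frac{2\sqrt w}{1+w}\Big)=-G(1/w).
\label{G}
\end{equation}
Therefore
\begin{equation}
I_{R,I}=\frac{2\beta^2}{3-\beta^2}\,(1\pm\eta),\qquad
\eta=\av{G(a^2)}_\theta\qquad\mbox{(longitudinal)}.
\label{main}
\end{equation}

To evaluate $\eta$, use
$\mathrm{artanh}\,[2\sqrt w/(1+w)]=2\,\mathrm{artanh}\sqrt w$ for $w<1$. This
gives
\begin{equation}
G(w)=\frac{1-w^2}{8w}-\frac{(1-w)^3\,\mathrm{artanh}\sqrt w}{8w^{3/2}}
=\frac13-\frac{2w}5+\sum_{n\ge2}g_nw^n ,
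\label{series}
\end{equation}
with $g_n=6/[(4n^2-1)(4n^2-9)]>0$. Here $g_2=2/35$, and $G(1)=0$ implies
$\sum g_n=1/15$. The sum in Eq.~(\ref{series}) thus lies between $2w^2/35$ and
$w^2/15$. The moments that we need are
\begin{equation}
\mu_1=\av{a^2}_\theta=1-\tfrac45\beta^2=0.29027,\quad
\mu_2=\av{a^4}_\theta=1-\tfrac85\beta^2+\tfrac{24}{35}\beta^4=0.12024 .
\end{equation}
They give $0.2240<\eta<0.2253$, so
\begin{equation}
I_R=1.03,\qquad I_I=0.65 .
\end{equation}
The observable $O_R$ carries twice the information of the normal asymmetry, even
when the latter is given unit analyzing power in every channel.

\subsection{Arbitrary beam states and decay channels}

We now show that Eq.~(\ref{main}) for the real part and Eq.~(\ref{trans}) for
the imaginary part cannot be improved.

By Eq.~(\ref{series}), $G$ is convex on $[0,1]$, with $G(0)=1/3$ and $G(1)=0$.
For any pure beam state we then have
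$|Z|\le Cf(p)=G\big(\frac{1-C}{1+C}\big)\le1/3$, and so $I_I\le2Q/3$.

For the real part we first maximize $Z$ over the phase $\chi$. Put
$b=(1-u)/|\bm V|^2$, $v=\sin^2\chi$ and $F(p^2)=f(p)$. Equation~(\ref{V}) gives
$p^2=4b(1-b)v$ and $Z=(2bv-1)F(p^2)$, whence
\[
\frac{\partial Z}{\partial v}=2b\,\big[F-2(1-b)(1-2bv)F'\big]\ge2b\,\big[F-2CF'\big].
\]
The inequality holds because $F'>0$ and $C^2-(1-2bv)^2=4b^2v(1-v)\ge0$. From
$F(p^2)=\frac12\int_0^1(1-t^2)\,dt/(1-p^2t^2)$ we get, with
$\nu=Ct/\sqrt{1-t^2}$,
\[
2CF'=\int_0^1\frac{\nu}{(1+\nu^2)^2}\,\frac{t\,dt}{\sqrt{1-t^2}}
\le\frac{3\sqrt3}{16}<\frac13\le F ,
\]
since $3\sqrt3/16$ is the maximum of $\nu/(1+\nu^2)^2$. Thus $Z$ is largest at
$v=1$:
\begin{equation}
uZ\le u\,G\Big(\frac{a^2u}{1-u}\Big)
=\frac{1-u}{a^2}\,H\Big(\frac{a^2u}{1-u}\Big),\qquad H(w)\equiv wG(w).
\label{step}
\end{equation}

Next, $H$ is concave for all $w>0$. For $w<1$ we use
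$4n(n+1)<(2n+1)(2n+3)$ in Eq.~(\ref{series}):
\[
H''(w)\le-\frac45+\sum_{n\ge2}n(n+1)g_n
<-\frac45+\frac32\sum_{n\ge2}\frac1{(2n-1)(2n-3)}=-\frac1{20}.
\]
For $w>1$, Eq.~(\ref{G}) gives $H''(w)=-G''(1/w)/w^3<0$. It also shows that $H'$
is continuous at $w=1$. The right side of Eq.~(\ref{step}) has second derivative
$a^2H''/(1-u)^3$, so it is concave in $u$.

We now average over the azimuth of $\uv k$ at fixed $\theta$. The mean of $u$ is
$1/2$, and Jensen's inequality bounds the mean of $uZ$ by $G(a^2)/2$. This is
the value for circular $\bm\epsilon$. Among pure states, longitudinal
polarization is therefore optimal at each polar angle.

Mixed states do no better. All $\bm\epsilon$ have the same normalization $n_0$,
and
\[
\frac{(W_R+W_R')^2}{W_0+W_0'}\le\frac{W_R^2}{W_0}+\frac{W_R'^2}{W_0'},
\]
with the same inequality for $W_I$. The information of a mixture is thus at most
the weighted mean of that of its components.

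It remains to include decays with $|\bm h|<1$. To each decay configuration $X$
attach a random unit vector $\bm n=\pm\bm h/|\bm h|$ with probabilities
$(1\pm|\bm h|)/2$, taking $\bm n$ uniform if $\bm h=0$. The mean of
$1+\bm n\cdot\bm s$ at fixed $X$ is $1+\bm h\cdot\bm s$, and for an unpolarized
$\tau$ rotational invariance makes $\bm n$ uniform. The decay can therefore be
described in two stages: $\bm n$ is drawn with density $1+\bm n\cdot\bm s$, and
$X$ is then drawn from a conditional law that does not involve the spin. The
first stage, applied to both taus, gives Eq.~(\ref{W}). The second does not
depend on $D$ and cannot increase the Fisher information. Neither can the loss
of neutrinos, cuts or finite resolution.

We conclude that, per produced pair and for all beam spin states, decay channels
and observables,
\begin{equation}
\boxed{\;I_R\le\frac{2\beta^2}{3-\beta^2}\,(1+\eta),\qquad
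I_I\le\frac{8\beta^2}{3(3-\beta^2)}\;}
\label{limit}
\end{equation}
Reconstructed semileptonic events attain the first bound with longitudinally
polarized electrons and the second with transversely polarized beams. Once the
electrons have definite helicity, positron polarization can only change the
number of events.

\subsection{Partially polarized electrons}

For $|P|<1$ three of the four decay angles can be integrated in a similar way.
In this subsection $C=(1-a^2)/(1+a^2)$, $p=2a/(1+a^2)$, $\bm h_+=(x,y,z)$ and
$\rho^2=1-z^2$. Equation~(\ref{long}) reads
\[
W_0=(1+a^2)(A+\bm B\cdot\bm h_-),\qquad
W_R=-2\beta\sin\theta\,(-Py+\bm U\cdot\bm h_-),
\]
with $A=1+Ppz$, $\bm B=(Cx,-Cy,z+Pp)$ and $\bm U=(0,P+az,-ay)$. These satisfy
\begin{gather*}
A^2-B^2=(1-P^2)p^2\rho^2,\qquad B^2=(P+pz)^2+(1-P^2)C^2,\\
\bm U\cdot\bm B=-y(P+pz).
\end{gather*}
Let $r=B/A$, and let $t$ and $U_\parallel$ be the components of $\bm h_-$ and
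$\bm U$ along $\bm B$. Then
\[
-Py+\bm U\cdot\bm h_-=-Py\,(1+rt)+(U_\parallel+Pyr)\,t+\bm U_\perp\cdot\bm h_- .
\]
The three terms are orthogonal with weight $1/(1+rt)$. Their mean squares with
that weight are
\[
P^2y^2,\qquad (U_\parallel+Pyr)^2\,\frac{1-2f(r)}{1-r^2},\qquad U_\perp^2\,f(r).
\]
The identities above give $U_\parallel+Pyr=-y(1-P^2)p(z+Pp)/(AB)$, and the
azimuthal average replaces $y^2$ by $\rho^2/2$. With $\omega=C^2\rho^2/B^2$ and
$f=f(r)$, the result is
\begin{align}
I_R(P)&=Q\av{\frac{J}{1+a^2}}_\theta ,\label{partial}\\
J&=\int_{-1}^1\frac{dz}{4A}\Big\{P^2\rho^2+\big[2(P+az)^2-(1-a^2)\rho^2\big]f
\nonumber\\
&\hspace{3cm}+(1-P^2)\big[1-2f+\omega(3f-1)\big]\Big\}.\nonumber
\end{align}
At $P=1$ one has $r=1$ and $J=\frac12(1+a^2)[1+G(a^2)]$, which recovers
Eq.~(\ref{main}).

Equation~(\ref{partial}) can be evaluated by hand with Gaussian quadrature. The
four-point rule for $\av{\ }_\theta$ has nodes at $a^2=0.1850$ and $0.6321$,
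with total weights $0.7646$ and $0.2354$. For $P=0$, six Gauss--Legendre points
in $z$ give $J=0.0636$ and $0.1754$ at these nodes. For $P=0.7$, the value
planned for SuperKEKB \cite{chiral}, four points give $J=0.349$ and $0.441$.
Hence
\begin{equation}
I_R(0)\simeq0.11,\qquad I_R(0.7)\simeq0.48 .
\label{quad}
\end{equation}

Most of this gain is obtained with a polynomial observable, for which no
quadrature is needed. For $P>0$ take
\begin{equation}
O_P=\sin\theta\,\Big[y_--y_++a\,(y_-z_+-z_-y_+)-\tfrac32a\,(y_-z_--y_+z_+)\Big].
\end{equation}
Using $\av{y^2}=1/3$ and $\av{y^2z^2}=1/15$ in Eq.~(\ref{long}), we find
\begin{align*}
\av{O_PW_R}&=-\tfrac49\,\beta\sin^2\theta\,(3P+a^2),\\
\av{O_P^2W_0}&=\tfrac1{90}\sin^2\theta\,\big[80+(63+8P)a^2+47a^4\big],
\end{align*}
and so
\begin{equation}
I[O_P]=\frac{40\,Q}{9}\,\frac{(3P+\mu_1)^2}{80+(63+8P)\mu_1+47\mu_2}.
\label{poly}
\end{equation}
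At $P=0.7$ this equals $0.404$, compared with $0.245$ for the normal asymmetry.

\subsection{$\gamma$--$Z$ interference and the $\Upsilon$ resonances}
\label{sec:Z}

For massless electrons, only the states with spin projection $\pm1$ on the beam
axis annihilate. $CP$ maps each of them onto itself, so a longitudinally
polarized electron beam still permits a true $CP$ test \cite{ar,bgv}. In the
final state $CP$ keeps $\uv k$ and exchanges $\bm h_-$ with $\bm h_+$. Every
$CP$-conserving contribution to $e^+e^-\to\tau^+\tau^-$ is symmetric under this
exchange. That includes $\gamma$--$Z$ interference, box diagrams and the
magnetic form factor, with their absorptive parts. The observables $O_R$, $O_I$
and $O_P$ are antisymmetric, whatever value of $P$ is used to build them. These
effects therefore cannot fake a signal, provided that conjugate channels are
combined and the acceptance is $CP$ symmetric.

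An $\Upsilon$ resonance coupled to the leptons through photons multiplies $M_0$
and $M_1$ by a common factor \cite{bgv}. It changes the number of events and
leaves the information per event as it is.

\section{Bounds on the EDM}

Let $\mathcal B$ be the summed branching ratio of the channels used for each
$\tau$. With $N_{\tau\tau}$ produced pairs, the one standard deviation error is
\begin{equation}
\delta d_\tau=\frac{e}{\sqrt s}\,\frac1{\mathcal B\sqrt{N_{\tau\tau}\,I}},\qquad
\frac e{\sqrt s}=1.865\times10^{-15}\ecm .
\label{err}
\end{equation}
To compare with \cite{bcn} we take their sample for 50 ab$^{-1}$,
$N_{\tau\tau}=4.5\times10^{10}$, with no cuts. We use the decays into $\pi\nu$,
$\pi\pi^0\nu$ and three charged pions, for which $\mathcal B=0.456$. The results
are in Table~\ref{tab}. Our value for $P=0$ reproduces the
$5.8\times10^{-20}\ecm$ of \cite{bcn}, which checks both Eq.~(\ref{partial}) and
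the normalization.

\begin{table}[ht]
\centering
\begin{tabular}{llcccc}
\hline
Beams & Observable & $I_R$ & $\delta\re d_\tau$ & $I_I$ & $\delta\im d_\tau$\\
\hline
unpolarized & optimal \cite{bcn} & 0.11 & 5.8 & & 3.2\\
$P=0.7$ & $O_N$ & 0.245 & 3.9 & & \\
$P=0.7$ & $O_P$ & 0.404 & 3.0 & & \\
$P=0.7$ & $O_R$ & 0.48 & 2.8 & & \\
$P=1$ & $O_N$ & 0.499 & 2.7 & & \\
$P=1$ & $O_R$, $O_I$ & 1.03 & \textbf{1.9} & 0.65 & 2.4\\
transverse & $O_R$, $O_I$ & 0.56 & 2.6 & 1.12 & \textbf{1.8}\\
\hline
\end{tabular}
\caption{Information per event and statistical errors, in units of
$10^{-20}\ecm$, for a common event sample. The rows for $O_N$ give the asymmetry
of \cite{bgv} the benefit of unit analyzing power in all channels.}
\label{tab}
\end{table}

For the real part, the gain over the optimal unpolarized analysis is equivalent
to a factor of 9 in luminosity at $P=1$, and to a factor of 4 at $P=0.7$. For
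the imaginary part, transverse polarization gains a factor of 3.

With the Born cross section $2\pi\alpha^2\beta(3-\beta^2)/(3s)$, integrated
luminosity $L$ and $P=1$, Eqs.~(\ref{main}) and (\ref{err}) combine into
\begin{equation}
\delta\re d_\tau=\frac{e}{\alpha\,\mathcal B}
\sqrt{\frac{3}{4\pi\beta^3(1+\eta)L}} .
\end{equation}
For the scenario of \cite{bgv}, with 75 ab$^{-1}$ and the $\pi$ and $\rho$
channels ($\mathcal B=0.363$), this is $2.1\times10^{-20}\ecm$. The expected
95\% C.L.\ bound is then
\begin{equation}
|\re d_\tau|\le4.1\times10^{-20}\ecm ,
\end{equation}
to be compared with the $7.2\times10^{-20}\ecm$ quoted there without a
confidence level.

Equation~(\ref{limit}) also sets a floor. Even if every decay were fully
analyzed, $4.5\times10^{10}$ pairs at 10.58 GeV could not give errors below
$8.6\times10^{-21}\ecm$ for $\re d_\tau$ or $8.3\times10^{-21}\ecm$ for
$\im d_\tau$. For $10^7$ pairs at $\sqrt s\le5$ GeV the floor exceeds
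$10^{-18}\ecm$. The few times $10^{-19}\ecm$ estimated in \cite{ar} for such a
sample lies below it, and we have therefore not used that figure as a
benchmark.

Like the projections with which we compare them, these errors are statistical
and assume ideal reconstruction. We have not included hard radiation,
efficiencies, backgrounds, the model dependence of the three-pion polarimeter,
or failures to resolve the twofold ambiguity in the $\tau$ direction. These need
a detector study and will increase the errors.

In summary, the best statistical sensitivity to the $\tau$ EDM in one-photon
pair production is given by Eq.~(\ref{limit}). Longitudinally polarized
electrons and the observable $O_R$ reach it for the real part, with an error
three times smaller than that of the optimal unpolarized analysis. For the same
number of events, no other beam polarization or observable does better.

\end{document}
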